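\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\et}{\text{\rm\'et}}
\begin{document}
\title{Highly structured multiplicative operations in algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which multiplicative operations in $p$-local algebraic cobordism $MGL$ lift to maps of $E_2$-ring spectra. Over any scheme with a point of characteristic different from $p$, they are exactly the operations which lift to $E_4$-maps in complex cobordism. At odd primes they then lift to $E_3$-maps. It follows that over $\Z$ the motivic Brown--Peterson spectrum $BPGL$ is a retract of $MGL$ as an $E_2$-ring spectrum for $p=2$, and as an $E_3$-ring spectrum for odd $p$.
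\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to decide how much commutativity is respected by multiplicative operations in algebraic cobordism, and to use the answer to put a highly structured multiplication on the motivic Brown--Peterson spectrum $BPGL$ over an arbitrary base.

In topology a good deal is known. Lazarev \cite{Laz} showed that every multiplicative operation in $MU$ lifts to an $A_\infty$-map. Chadwick and Mandell \cite{CM} improved this to $E_2$ and showed that it fails for $E_4$. Basterra and Mandell \cite{BM} split $BP$ off $MU_{(p)}$ as an $E_4$-ring spectrum, and Quinn and Zhu \cite{QZ} obtained the Real analogue. Further commutativity of $BP$ is reported in \cite{JS}. The spectrum $BPGL$ was constructed by Hu--Kriz \cite{HuK} and Vezzosi \cite{Vez} as a ring spectrum up to homotopy. Over $\C$ and after $p$-completion, multiplications can be imported from topology through the model of \cite{GIKR}. Other aspects of structured maps out of $MGL$ are studied in \cite{Cra,Kam}. We know of no earlier $E_2$-structure on $BPGL$ over $\Q$ or $\Z$. The topological proofs rest on the vanishing of odd-dimensional obstruction groups, and the motivic counterparts of these groups do not vanish.

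Our first main result (Theorem \ref{main}) says that a multiplicative operation lifts to an $E_2$-self-map of $MGL_{(p)}$ if and only if it lifts to an $E_4$-self-map of $MU_{(p)}$. The base can be any scheme having a point of characteristic different from $p$. For odd $p$ the same condition characterizes the operations which lift to $E_3$-maps, and we also characterize those which lift to $E_4$-maps. In particular the theorem of Chadwick and Mandell is false for $MGL_{(p)}$ over every field of characteristic different from $p$, including $\C$. The bounds $E_2$ and $E_3$ are optimal (Corollary \ref{sharp}). In characteristic $p$, on the other hand, all these operations are $E_\infty$ (Proposition \ref{easy}).

The second main result (Theorem \ref{BP}) is that over $\Z$, and hence over every scheme, $BPGL$ is a retract of $MGL_{(p)}$ as an $E_2$-ring spectrum if $p=2$ and as an $E_3$-ring spectrum if $p$ is odd. We do not determine the largest $n$ for which $BPGL$ is an $E_n$-ring spectrum.

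Both theorems come from obstruction theory along the slice tower, carried out relative to the canonical rational lift of the operation. The notion of a $\Q$-preferred lift that we use is due, for $A_\infty$-maps, to Lazarev \cite{Laz}. The relative obstructions lie in motivic cohomology with $\Q/\Z_{(p)}$-coefficients. These groups are still nonzero, but over $\Z$ they inject into their Betti counterparts, so that an obstruction vanishes as soon as it vanishes in topology. Section 2 lists the results we quote, Section 3 sets up the obstruction theory, Section 4 compares it with topology, and Section 5 contains the main theorems.

\emph{Notations.} A prime $p$ is fixed and all spectra are localized at $p$; thus $MU$ and $MGL$ stand for $MU_{(p)}$ and $MGL_{(p)}$. We put $L_q=\pi_{2q}MU$ and $W=\Q/\Z_{(p)}$. We work with $\infty$-categories, and $\Map$ and $\map$ denote mapping spaces and spectra. Motivic objects live over $\Z$ unless a base change is indicated by a subscript; the subscript $\Q$ is reserved for rationalization. The bigraded suspension is $\Sigma^{a,w}$, so that $\Sigma^{2,1}$ is suspension by $\PP^1$. An \emph{operation} is a homotopy class of self-maps which is unital and multiplicative up to homotopy. An \emph{$E_n$-lift} of it is an $E_n$-ring map in this class. Finally, $\sigma$ and $\rho=1+\sigma$ are the sign and regular representations of $C_2$.

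\section{Slices, realizations and the Thom isomorphism}
Here we collect the known results on which the proofs depend.

Let $P^q$ be the cofibre of the effective cover $f_{q+1}MGL\to MGL$, and let $s_q$ be the fibre of $P^q\to P^{q-1}$. Killing the $(q+1)$-effective objects is a symmetric monoidal localization of effective spectra, so the $P^q$ form a tower of $E_\infty$ $MGL$-algebras \cite{GRSO}.

\begin{theorem}[{\cite[Theorems 3.1 and 6.5, Corollary 5.9 and its proof]{Sp2}}]\label{slices}
The spectrum $H:=P^0$ is the motivic cohomology spectrum of \cite{Sp1} with coefficients in $\Z_{(p)}$, and $s_q\simeq\Sigma^{2q,q}H\otimes L_q$. The spectrum $f_{q+1}MGL$ is a colimit of spectra $\Sigma^{2i,i}MGL$ with $i>q$. Moreover $MGL\simeq\lim P^q$ and $\pi_{2i,i}MGL=L_i$.
\end{theorem}

\begin{rem}
In \cite{Sp2} this is deduced from the Hopkins--Morel equivalence $MGL/(x_1,x_2,\ldots)\simeq H$, which can be checked over prime fields. In characteristic different from $p$ the equivalence is proved in \cite{Hoy}. In characteristic $p$ it is a recent theorem of Bachmann and Hopkins \cite{BHop}, and this is the only place where we use their paper. Without it, all our arguments apply with $\Z[1/p]$ in place of $\Z$, except for the statements about $\F_p$-schemes.
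\end{rem}

Betti realization and $C_2$-equivariant Betti realization are symmetric monoidal functors which preserve colimits. They carry the $E_\infty$-ring $MGL$ to $MU$ and to the Real bordism spectrum $M\R$ respectively, and they carry $H$ to the Eilenberg--Mac Lane spectrum of the constant coefficients $\Z_{(p)}$; see \cite{HO,Ban}. By Theorem \ref{slices} the Betti realization of $P^q$ is the Postnikov section $\tau_{\le2q}MU$. After realization $H^{a,w}$ means $H^a$ in the ordinary case and Bredon cohomology in degree $(a-w)+w\sigma$ in the equivariant case.

An operation $f$ in $MU$ sends the canonical orientation $x$ to $x\,u(x)$, where
\[u(x)=1+u_1x+u_2x^2+\cdots,\qquad u_i\in L_i.\]
Every such series comes from exactly one operation. The same holds for $MGL_S$ over any scheme $S$, with $\pi_{2i,i}MGL_S$ in place of $L_i$; see \cite{Vez,NSO}. Thus $f$ determines an operation $f_S$ in $MGL_S$ with the same series. The assignment $f\mapsto f_S$ respects composition, and for $S=\operatorname{Spec}\Z$ it is a bijection. By definition $BPGL_S$ is the image of $\epsilon_S$, where $\epsilon$ is Quillen's idempotent.

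Let $K^\circ$ be the rank zero part of the algebraic $K$-theory presheaf. It is a presheaf of grouplike $E_\infty$-spaces, motivically equivalent to $BGL$, and its Betti realization is $BU$. We write $A=\Sigma^\infty_+K^\circ$.

\begin{theorem}[{\cite[Section 16]{BH}, \cite{NSO}}]\label{thom}
There is a Thom equivalence of $E_\infty$ $MGL$-algebras $MGL\wedge MGL\simeq MGL\wedge A$. Up to homotopy this algebra is polynomial on classes $b_i$ of bidegree $(2i,i)$, $i\ge1$, which come from the standard basis of the homology of $\PP^\infty$. In particular it is a sum of modules $\Sigma^{2w,w}MGL$.
\end{theorem}

For an $E_\infty$ $MGL$-algebra $R$ we therefore have
\[O_n(R):=\Map_{E_n}(A,R)\simeq\Map_{E_n}(MGL,R).\]
We use the same notation after base change and after realization. This way of describing $E_n$-orientations is the one used in \cite{CM}. Restricting a point of $O_n(R)$ along $\PP^\infty\to K^\circ$ gives a power series with coefficients in $\pi_{2*,*}R$, which we call its \emph{series}. The $E_n$-lifts of $f$ are the points whose series is $u$.

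Next we recall the motivic cohomology of the bases that will occur. It vanishes in negative weights, and for the inclusion $i$ of a closed point of $\operatorname{Spec}\Z$ one has $i^!H\simeq\Sigma^{-2,-1}H$, see \cite{Sp1}. The following facts can be found in \cite{Voe,Gei} for (a), in \cite[Chapter VI]{Wei} for (b), in \cite{Sou,RW} for (c), and in \cite{HO} for (d).

\begin{theorem}\label{arith} Let $j\ge0$.
\begin{enumerate}
\item[(a)] Let $D$ be a field of characteristic different from $p$, the ring $\Z[1/p]$, or a strict henselization of $\Z[1/p]$ at a closed point. The \'etale sheafification of the weight $j$ motivic complex with coefficients in $W$ is $W(j)$. The map $H^{a,j}(D;W)\to H^a_{\et}(D;W(j))$ is bijective for $a\le j$ and injective for $a=j+1$. Its source vanishes for $a>j$.
\item[(b)] $H^{a,j}(\F_p;\Z_{(p)})=0$ unless $(a,j)=(0,0)$. If $F$ is a finite field or a number field and $a$ is even, then $H^{a,j}(F;\Q)=0$ unless $(a,j)=(0,0)$.
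\item[(c)] For odd $p$ the ring $\Z[1/p]$ has \'etale $p$-cohomological dimension at most $2$, and $H^2_{\et}(\Z[1/p];W(j))=0$ for $j\ge1$. For $p=2$ the map $H^a_{\et}(\Z[1/2];W(j))\to H^a_{\et}(\R;W(j))$ is bijective when $a\ge2$ and $j\ge2$.
\item[(d)] Betti realization is bijective on $H^{*,j}(\overline\Q;W)$ and on $H^{*,j}(\C;W)$. Equivariant Betti realization is bijective on $H^{*,j}(\R;W)$.
\end{enumerate}
\end{theorem}

Finally we need two theorems from topology.

\begin{theorem}[{\cite[Theorem 1.1 and its proof]{BM}}]\label{BMthm}
There is an idempotent operation in $MU$ which has an $E_4$-lift and whose image is $BP$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.19]{QZ}}]\label{QZthm}
Let $p=2$. Every $E_4$-ring map $MU\to MU$ underlies an $E_{2\rho}$-ring map $M\R\to M\R$. In particular it underlies a map of $E_2$-algebras in genuine $C_2$-spectra.
\end{theorem}

\section{Square-zero extensions and the motives of deloopings of $BGL$}
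In this section we filter the spaces $O_n(MGL)$ and describe the layers. The first lemma is the slice version of the familiar fact that Postnikov towers of ring spectra consist of square-zero extensions, cf. \cite{BM,Laz}.

\begin{lem}\label{sq}
For $q\ge1$ there is a map of $E_\infty$-rings from $P^{q-1}$ to the trivial square-zero extension $H\oplus\Sigma s_q$, such that $P^q$ is the pullback of the unit $H\to H\oplus\Sigma s_q$ along it.
\end{lem}
\begin{proof}
The pushout $C=H\wedge_{P^q}P^{q-1}$ is an augmented $E_\infty$ $H$-algebra, and the cofibre of its unit is $H\wedge_{P^q}\Sigma s_q$. The fibre of $P^q\to H$ is $1$-effective, so the fibre of $\Sigma s_q\to H\wedge_{P^q}\Sigma s_q$ is $(q+1)$-effective. Let $C'$ be obtained from $C$ by killing its $(q+1)$-effective cover. Then $C'$ is an augmented $H$-algebra with ideal $J\simeq\Sigma s_q$. The maps $P^q\to P^{q-1}$ and $H\to C'$ have the same cofibre, so the square which they form is cartesian.

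For $m\ge2$ the $m$-th smash power of $J$ over $H$ is $(q+1)$-effective. Hence the space of $H$-module maps from it to $J$ is contractible. Thus $J$ has only one structure of a nonunital $E_\infty$ $H$-algebra, the trivial one.
\end{proof}

The space $O_n(H)$ is contractible, because $\Omega^\infty H$ is the constant sheaf $\Z_{(p)}$ and $K^\circ$ is locally connected. For an $H$-module $J$, the fibre over $1$ of the map of multiplicative monoids $\Omega^\infty(H\oplus J)\to\Omega^\infty H$ is the additive group $\Omega^\infty J$. Therefore
\[O_n(H\oplus J)\simeq\Map_{E_n}(K^\circ,\Omega^\infty J)\simeq\Omega^\infty\map(X_n,J),\qquad X_n:=\Sigma^{-n}\Sigma^\infty B^nK^\circ .\]
Lemma \ref{sq} now gives fibre sequences
\begin{equation}\label{fib}
O_n(P^q)\to O_n(P^{q-1})\to\Omega^\infty\map(X_n,\Sigma^{2q+1,q}H\otimes L_q).
\end{equation}
These are sequences of $E_\infty$-spaces, which are grouplike by induction. The same reasoning applies after rationalization, after either realization, and after base change to a field, a smooth algebra over a field or a ring as in Theorem \ref{arith}(a). These functors preserve the square of Lemma \ref{sq} and commute with bar constructions, so they induce maps between the sequences (\ref{fib}).

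\begin{lem}\label{free}
The $E_\infty$ $MGL_\Q$-algebra $MGL_\Q\wedge A$ is free on $MGL_\Q\wedge\Sigma^\infty\PP^\infty$. Hence homotopy classes of $E_\infty$-maps from $A$ to a rational $E_\infty$ $MGL$-algebra are classified by their series. The same holds after base change and after Betti realization.
\end{lem}
\begin{proof}
Permutations act homotopically trivially on the smash powers of $\Sigma^{2i,i}MGL$ over $MGL$. The free rational algebra on the classes $b_i$ is therefore polynomial, and Theorem \ref{thom} applies.
\end{proof}

To describe $H\wedge X_n$ we use the weight filtration of Tate motives, cf. \cite{HK}. Let $\mathcal T$ be the localizing subcategory of $H$-modules generated by the $\Sigma^{0,w}H$ with $w\ge0$. There are no maps from $\Sigma^{*,w}H$ to $\Sigma^{*,w'}H$ when $w>w'$, and the endomorphism spectrum of $H$ is $\Z_{(p)}$. So every $N\in\mathcal T$ sits in functorial cofibre sequences $N^{>q}\to N\to N^{\le q}$, whose outer terms are generated by the twists of weight $>q$ and of weight $\le q$. The $w$-th layer is $\Sigma^{0,w}H\otimes\gr^wN$ for a complex $\gr^wN$ of $\Z_{(p)}$-modules. All these functors preserve colimits, and $\gr^*$ is a symmetric monoidal functor to graded complexes.

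\begin{lem}\label{cells} Let $n\ge1$ and $N=H\wedge X_n$.
\begin{enumerate}
\item[(i)] $N^{>q}$ is built by colimits and extensions from the modules $\Sigma^{2w,w}H$ with $w>q$. The module $N^{\le q}$ is a finite cell module with cells $\Sigma^{d,w}H$, where $1\le w\le q$ and $d\ge2w$.
\item[(ii)] $\pi_{2w}\gr^wN=\Z_{(p)}$ for $w\ge1$. If $n=2$, the cells in (i) can be chosen with $d$ even.
\item[(iii)] $N_\Q\simeq\bigoplus_{m\ge1}\Sigma^{-n}\Sym^m(\Sigma^nU)$, where $U=H_\Q\wedge\Sigma^\infty\PP^\infty$. The $m$-th summand is a sum of modules $\Sigma^{2w+n(m-1),w}H_\Q$.
\end{enumerate}
\end{lem}
\begin{proof}
The module $\Sigma^nN$ is the augmentation ideal of the $n$-fold bar construction on $H\wedge A$. If an algebra has augmentation ideal $I$, then the augmentation ideal of its bar construction has a skeletal filtration with quotients $\Sigma^sI^{\wedge s}$, $s\ge1$, the powers being taken over $H$. Only the terms with $s\le w$ contribute to $\gr^w$. By induction $\Sigma^nN$ is built by colimits and extensions from the modules $\Sigma^{2w+n,w}H$ with $w\ge1$, and each $\gr^wN$ is a perfect $2w$-connective complex. This gives (i).

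The homotopy of $\gr^*(H\wedge A)$ is $\Z_{(p)}[b_1,b_2,\ldots]$, where $b_w$ has weight $w$ and degree $2w$. The spectral sequence of the first bar construction is multiplicative and is generated in filtration one, so it collapses. The result is torsion-free, hence is an exterior algebra on classes of weight $w$ and degree $2w+1$. The $\operatorname{Tor}$ of this exterior algebra is free and lies in even total degrees. This proves the assertion about $n=2$. From the second bar construction on, the terms with $s\ge2$ are too highly connected to affect the bottom homotopy group of $\gr^w$. This gives the rest of (ii).

Finally, (iii) follows from Lemma \ref{free}, since the bar construction of $\Sym(U)$ is $\Sym(\Sigma U)$.
\end{proof}

By (i), the groups $H^{a,q}(X_n;-)$ are computed by the finite module $(H\wedge X_n)^{\le q}$. This remains true after base change. After either realization it is true for $a\le2q$, because the spheres $S^{2(w-q)}$ and $S^{(w-q)\rho}$ are connected for $w>q$.

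The Betti realization of $X_n$ is $\Sigma^{-n}\Sigma^\infty B^nBU$, and $B^2BU=BSU$. We record what we need about these spaces.

\begin{lem}\label{top}
For $n=2,3,4$ the homology $H_*(B^nBU;\Z_{(p)})$ is free of finite type, and for $n=2,4$ it is concentrated in even degrees. Every primitive class in $\widetilde H^*(BSU;\Z_{(p)})$ is the double cohomology suspension of a class on $B^4BU$.
\end{lem}
\begin{proof}
The Pontryagin ring of $BSU$ is polynomial on generators $y_i$ of even degree \cite{Ada}. As in the previous proof, the homology of $B^3BU$ is exterior on the suspensions of the $y_i$, and the next bar spectral sequence collapses. Its first filtration is free on the double suspensions of the $y_i$, and all its filtration quotients are free. Thus the double suspension embeds the indecomposables of $H_*BSU$ as a direct summand in $H_{*+2}B^4BU$. The last assertion is the dual statement.
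\end{proof}

The odd-dimensional homology of $B^3BU$ and the shift by $3$ would spoil the parity arguments below. For odd $p$ we remove the offending classes as follows. A reflection of $\R^3$ acts on the operad $E_3$. Since $A$ and $R$ are $E_\infty$-rings, it acts on $O_3(R)$, naturally in $R$, and every $E_\infty$-map $A\to R$ gives a homotopy fixed point. The corresponding action on $X_3$ is by reflection on both the delooping and the desuspension coordinates. From now on we assume that
\begin{equation}\label{range}
n=2,\qquad\text{or}\qquad n=4,\qquad\text{or}\qquad n=3\text{ and $p$ is odd,}
\end{equation}
and we put
\[(O,X)=(O_n,X_n)\ \text{ if }n=2,4,\qquad (O,X)=\bigl(O_3^{hC_2},(X_3)_{hC_2}\bigr)\ \text{ if }n=3.\]
Taking homotopy fixed points shows that (\ref{fib}) holds for $O$ and $X$. For $n=3$ the spectrum $X$ is a retract of $X_3$. The reflection acts on the $m$-th summand of Lemma \ref{cells}(iii) by $(-1)^{m-1}$, so only the summands with $m$ odd survive. Together with Lemma \ref{top} this proves:

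\begin{cor}\label{even}
In all the cases (\ref{range}), the homology of the Betti realization of $X$ is free of finite type and concentrated in even degrees. The module $H\wedge X$ satisfies Lemma \ref{cells}(i), the groups $\pi_{2w}\gr^w(H\wedge X)$ are free, and $H_\Q\wedge X$ is a sum of modules $\Sigma^{d,w}H_\Q$.
\end{cor}

\section{Motivic lifts via Betti realization}
\begin{defi}
A point of $O_n(R)$ is \emph{$\Q$-preferred} if its image in $O_n(R_\Q)$ is homotopic to an $E_\infty$-map.
\end{defi}

We begin by identifying the operations in $MU$ which have $\Q$-preferred $E_2$-lifts.

\begin{prop}\label{E4}
For an operation $f$ in $MU$ the following are equivalent: \textup{(a)} $f$ has a $\Q$-preferred $E_2$-lift; \textup{(b)} $f$ has an $E_3$-lift; \textup{(c)} $f$ has a $\Q$-preferred $E_3$-lift; \textup{(d)} $f$ has an $E_4$-lift.
\end{prop}
\begin{proof}
We have $O_n(MU)=\Map_*(B^nBU,B^nSL_1MU)$. The spectrum $sl_1MU_\Q$ is a product of Eilenberg--Mac Lane spectra, so
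\[\pi_0O_n(MU_\Q)=\prod_{q\ge1}H^{2q+n}(B^nBU;L_q\otimes\Q),\]
and similarly for the Postnikov sections. The $E_\infty$-maps correspond to the primitive classes, and restriction from $E_{n+1}$ to $E_n$ corresponds to the cohomology suspension. Suspensions are primitive, so every $E_{n+1}$-map is $\Q$-preferred as an $E_n$-map. This shows (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a).

Assume (a), and let $\alpha_q\in\pi_0O_2(\tau_{\le2q}MU)$ be the images of a $\Q$-preferred lift. Suppose that $\beta_{q-1}\in\pi_0O_4(\tau_{\le2q-2}MU)$ restricts to $\alpha_{q-1}$. Since $B^4BU$ has no odd cohomology, $\beta_{q-1}$ lifts to some $\beta'\in\pi_0O_4(\tau_{\le2q}MU)$. The difference between $\alpha_q$ and the restriction of $\beta'$ comes from a class $\gamma\in H^{2q+2}(BSU;L_q)$. Both terms are $\Q$-preferred, so $\gamma$ is rationally primitive. There is no torsion, so $\gamma$ is primitive. By Lemma \ref{top} it is the double suspension of a class $\gamma'$, and $\beta_q=\beta'+\gamma'$ restricts to $\alpha_q$. The compatible classes $\beta_q$ come from a point of $O_4(MU)$, which has the same series as $f$.
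\end{proof}

Now fix an operation $f$ with series $u$. By Lemma \ref{free} there is an $E_\infty$-map $v_f:A\to MGL_\Q$ with series $u$. Let $Y_q$ be the fibre of $O(P^q)\to O(P^q_\Q)$ over the image of $v_f$. We write $Y_q(D)$ and $Y_q^{\rm top}$ for the analogous spaces after base change to a ring $D$ and after Betti realization. The space $Y_0$ is contractible. Comparing (\ref{fib}) with its rationalization we get natural fibre sequences
\begin{equation}\label{rel}
Y_q\to Y_{q-1}\to\Omega^\infty\map(X,\Sigma^{2q,q}H\otimes L_q\otimes W).
\end{equation}
Here the base point of the last space is provided by the image of $v_f$ in $O(P^q_\Q)$. Thus a class in $\pi_0Y_{q-1}$ lifts to $\pi_0Y_q$ if and only if an obstruction in $H^{2q,q}(X;W)\otimes L_q$ vanishes, and the group $H^{2q-1,q}(X;W)\otimes L_q$ acts transitively on its lifts.

The next two lemmas compare these groups with their realizations. They contain all the arithmetic in the proof.

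\begin{lem}\label{odd}
Let $p$ be odd and $n=2$, $3$ or $4$. Then Betti realization is injective on $H^{2q,q}(X;W)$.
\end{lem}
\begin{proof}
Put $N=(H\wedge X)^{\le q}$ and $D=\Z[1/p]$. We pass successively from $\Z$ to $D$, from motivic to \'etale cohomology, and from there to Betti cohomology.

Consider the localization sequence
\[H^{2q-1,q}(N_D;W)\xrightarrow{\ \partial\ }H^{2q-2,q-1}(N_{\F_p};W)\to H^{2q,q}(N;W)\to H^{2q,q}(N_D;W).\]
By Theorem \ref{arith}(b) the second group is $\operatorname{Hom}(\pi_{2q-2}\gr^{q-1}N,W)$. By Corollary \ref{even} each of its elements is the reduction of a rational class, and this rational class extends to a class $c\in H^{2q-2,q-1}(N;\Q)$ over $\Z$. The product of $c$ with the unit $p\in H^{1,1}(D;\Z_{(p)})$ has boundary $\pm c|_{\F_p}$. So $\partial$ is onto and the last map is injective.

Let $\mathcal F$ be the sheafification, on the small \'etale site of $D$, of the presheaf of complexes
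\[D'\mapsto\map_H(N_{D'},\Sigma^{0,q}H\otimes W).\]
This construction is exact in $N$. For a cell $\Sigma^{d,w}H$ it gives $W(j)[-d]$, where $j=q-w\ge0$. We claim that
\[H^{2q,q}(N_D;W)\to H^{2q}_{\et}(D;\mathcal F)\]
is injective. It suffices to show that the cone of the comparison map has no cohomology in degree $2q-1$, and this can be checked on cells. For a cell it concerns the cone of the comparison map of Theorem \ref{arith}(a) in weight $j$ and degree $2q-1-d\le2j-1$. If $j\le1$ this degree is at most $j$, where the cone vanishes. If $j\ge2$ the cone is zero by Theorem \ref{arith}(a) and (c). The claim follows.

By induction on the cells, the cohomology sheaves $\mathcal H^b$ of $\mathcal F$ are ind-locally constant, and by Theorem \ref{arith}(d) their stalks at $\overline\Q$ are the Betti cohomology groups of $N$ with coefficients in $W$. Moreover $\mathcal H^b$ has a finite filtration by subquotients of the sheaves $W(q-w)$ attached to the cells of dimension $d=b$. By Corollary \ref{even}, $\mathcal H^{2q-1}=0$ and $\mathcal H^{2q-2}$ is divisible. A cell of dimension $2q-2$ has $w\le q-1$. So the Tate module of $\mathcal H^{2q-2}$ is a lattice in a representation whose composition factors are of the form $\Q_p(j)$ with $j\ge1$. Intersecting a composition series with the lattice, we get a filtration of $\mathcal H^{2q-2}$ with quotients $W(j)$, $j\ge1$. By Theorem \ref{arith}(c) we conclude that $H^2_{\et}(D;\mathcal H^{2q-2})=0$.

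The hypercohomology spectral sequence has only the columns $0,1,2$. It now shows that $H^{2q}_{\et}(D;\mathcal F)$ injects into $H^0(D;\mathcal H^{2q})$, and hence into the stalk. The composite of our injections is the realization map.
\end{proof}

At the prime $2$ the real place contributes, and we have to use the equivariant realization.

\begin{lem}\label{two}
Let $p=2$ and $n=2$. Then equivariant Betti realization is injective on $H^{2q,q}(X;W)$ and surjective on $H^{2q-1,q}(X;W)$.
\end{lem}
\begin{proof}
We first show that for $j\ge0$ the map $H^{a,j}(\Z;W)\to H^{a,j}(\R;W)$ is injective for even $a$ and surjective for odd $a$. For $j=0$ both sides are $W$, and for $j=1$ both sides are $\{\pm1\}$, in degree $a=0$. Let $j\ge2$. By Theorem \ref{arith}(b) and localization we may replace $\Z$ by $\Z[1/2]$. By Theorem \ref{arith}(a) both sides vanish for $a>j$, and they are \'etale cohomology groups for $a\le j$. The map is injective for $a=0$, and bijective for $2\le a\le j$ by Theorem \ref{arith}(c). For $a=1$ the target is zero if $j$ is odd. If $j$ is even the target is $\operatorname{Hom}(C_2,W)$, and its generator is the image of the quadratic character of $\Z[1/2,\sqrt{-1}]$ under $\Z/2\subset W(j)$.

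For a finite cell $H$-module $N$ let $G^*(N)$ be the cohomology of the fibre of the realization map on weight $q$ cochains with coefficients in $W$. By the preceding paragraph and Theorem \ref{arith}(d), $G^{2q}(\Sigma^{d,w}H)=0$ if $d$ is even and $w\le q$. By Lemma \ref{cells}(ii) it follows that $G^{2q}((H\wedge X)^{\le q})=0$. This is equivalent to the assertion.
\end{proof}

\begin{theorem}\label{lift}
Let $n=2$, or let $p$ be odd and $n=3$ or $4$. If an operation $f$ in $MU$ has a $\Q$-preferred $E_n$-lift, then $f_\Z$ has an $E_n$-lift.
\end{theorem}
\begin{proof}
Let $Y_q'$ be the analogue of $Y_q$ after Betti realization if $p$ is odd, and after equivariant Betti realization if $p=2$. We first construct a compatible system of classes $y'_q\in\pi_0Y'_q$, and then lift it to $\Z$.

Let $p$ be odd. The rationalization of the given lift is homotopic to the realization of $v_f$ by Lemma \ref{free}. For $n=2,4$ this provides the classes $y'_q$. For $n=3$ the homotopy groups of $O_3(MU)$ and $O_3(MU_\Q)$ are $\Z_{(p)}$-modules, so $\pi_0O$ is the group of invariants in $\pi_0O_3$. The average of the given lift and its reflection is invariant and has the same rationalization. This again provides the $y'_q$.

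Let $p=2$. By Proposition \ref{E4} the operation $f$ has an $E_4$-lift. By Theorem \ref{QZthm} there is then a point of $O_2(M\R)$ whose underlying point of $O_2(MU)$ is a $\Q$-preferred lift of $f$. The geometric fixed points of $M\R_\Q$ are $MO_\Q=0$, so this rational spectrum is cofree and $O_2(M\R_\Q)=O_2(MU_\Q)^{hC_2}$. Hence $\pi_0O_2(M\R_\Q)$ injects into $\pi_0O_2(MU_\Q)$. It follows that the rationalization of our point is homotopic to the equivariant realization of $v_f$, and we obtain the $y'_q$.

Suppose now that $y_{q-1}\in\pi_0Y_{q-1}$ realizes to $y'_{q-1}$. The obstruction to lifting $y_{q-1}$ realizes to the obstruction to lifting $y'_{q-1}$, which is zero. By Lemma \ref{odd} or Lemma \ref{two}, $y_{q-1}$ has a lift $y_q$. The realization of $y_q$ differs from $y'_q$ by the action of an element of the realized group $H^{2q-1,q}(X;W)\otimes L_q$. For odd $p$ this group is zero by Corollary \ref{even}. For $p=2$ the element comes from $\Z$ by Lemma \ref{two}. In either case we can choose $y_q$ so that it realizes to $y'_q$.

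The compatible classes $y_q$ come from a point of $\lim Y_q$, which gives a point of $\lim O_n(P^q)=O_n(MGL)$. Its series has coefficients in the torsion-free groups $\pi_{2i,i}MGL=L_i$, and it agrees with $u$ rationally to every order. So the series is $u$.
\end{proof}

There is a converse, which needs only one point of the base.

\begin{theorem}\label{conv}
Let $n=2$ or $4$, and let $S$ be a scheme with a point of characteristic different from $p$. If $f_S$ has an $E_n$-lift, then $f$ has a $\Q$-preferred $E_n$-lift.
\end{theorem}
\begin{proof}
By Corollary \ref{even} and (\ref{rel}), each space $Y_q^{\rm top}$ has at most one component. If all of them are nonempty then so is their limit, and a point of the limit is a $\Q$-preferred lift of $f$. So we fix $q$ and show that $Y_q^{\rm top}\neq\emptyset$.

By base change there is a point of $O_n(P^q_\kappa)$ with series $u$, where $\kappa$ is a field of characteristic different from $p$. Write $\kappa$ as a filtered colimit of smooth algebras $D$ over its prime field. By (\ref{fib}) and Lemma \ref{cells}(i), the functor $D\mapsto O_n(P^q_D)$ commutes with this colimit. So does the group of series, which involves only the coefficients $\pi_{2i,i}P^q_D$ with $i\le q$. Thus there is a point with series $u$ over some $D$. Restricting to a closed point of $\operatorname{Spec}D$, we get one over a field $F$ which is either a number field or a finite field of characteristic $\ell\ne p$.

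Over $F$, the elements of $\pi_0O_n(P^q_\Q)$ are determined by their series. Indeed, suppose that an element has trivial series. By induction on $q$ and (\ref{fib}) it comes from $H^{2q,q}((X_n)_F;\Q)\otimes L_q$. By Lemma \ref{cells}(iii), $H^{2q,q}((X_n)_F;\Q)$ is a sum of groups $H^{2j-n(m-1),j}(F;\Q)$. Since $n$ is even, Theorem \ref{arith}(b) leaves only the term with $j=0$ and $m=1$. This term is detected by the coefficient of $x^q$, so the element is trivial. Consequently the rationalization of our point is homotopic to the image of $v_f$, and $Y_q(F)\ne\emptyset$.

If $F$ is a number field, we embed it in $\C$ and apply Betti realization. If $F$ is finite, let $V$ be the strict henselization of $\Z$ at $\ell$, and choose maps $V\to\overline F$ and $V\to\C$. By Theorem \ref{arith}(a), both maps induce isomorphisms on $H^{*,j}(-;W)$ for $j\ge0$. By Theorem \ref{arith}(d), Lemma \ref{cells}(i) and induction along (\ref{rel}), the maps
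\[Y_q(\overline F)\leftarrow Y_q(V)\to Y_q^{\rm top}\]
are equivalences. The first space is nonempty, and hence so is the last.
\end{proof}

\section{Structured self-maps of $MGL$}
We can now classify the operations which have $E_2$-lifts and, at odd primes, those which have $E_3$- or $E_4$-lifts.

\begin{theorem}\label{main}
Let $f$ be an operation in $MU$, and let $S$ be a scheme with a point of characteristic different from $p$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f_S$ lifts to an $E_2$-ring map $MGL_S\to MGL_S$;
\item[(ii)] $f$ lifts to an $E_3$-ring map $MU\to MU$;
\item[(iii)] $f$ lifts to an $E_4$-ring map $MU\to MU$.
\end{enumerate}
If $p$ is odd, they are also equivalent to the existence of an $E_3$-lift of $f_S$. Furthermore, for odd $p$ the operation $f_S$ has an $E_4$-lift if and only if $f$ has a $\Q$-preferred $E_4$-lift.
\end{theorem}
\begin{proof}
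Conditions (ii) and (iii) are equivalent by Proposition \ref{E4}. If they hold, then $f$ has $\Q$-preferred $E_2$- and $E_3$-lifts. Theorem \ref{lift} gives an $E_2$-lift of $f_\Z$, and an $E_3$-lift if $p$ is odd, and we pull these back to $S$. Conversely, (i) implies (iii) by Theorem \ref{conv} and Proposition \ref{E4}. The last assertion is the case $n=4$ of Theorems \ref{lift} and \ref{conv}.
\end{proof}

\begin{cor}\label{sharp} Let $S$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] Some operation $f_S$ has no $E_2$-lift.
\item[(b)] For odd $p$, some operation $f_S$ has an $E_3$-lift but no $E_4$-lift.
\item[(c)] For $p=2$, some operation has an $E_2$-lift over $\Z$ but no $E_3$-lift over $\R$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $r=2$ or $3$, let $n=2r-2$, and put $k=p+p^2+\cdots+p^r$ and $q=k-r+1$. Suppose that $f$ has a $\Q$-preferred $E_n$-lift and that $u\equiv1+cx^q$ modulo $x^{q+1}$. We claim that $c\in pL_q$.

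Since $Y_{q-1}^{\rm top}$ has at most one component, the lift is trivial in $O_n(\tau_{\le2q-2}MU)$. At the next stage it therefore comes from a primitive class $\gamma\in H^{2k}(B^nBU;L_q)$, whose restriction to $\Sigma^n\C P^\infty$ is $cx^q$. Rationally $\gamma=t\cdot k!\,ch_k$ for some $t\in L_q\otimes\Q$. Pull $\gamma$ back to $(\C P^\infty)^r$ along the $ku$-class $\prod(\xi_i-1)$, where the $\xi_i$ are the tautological line bundles. The result is
\[t\sum_{\substack{k_1+\cdots+k_r=k\\ k_i\ge1}}\frac{k!}{k_1!\cdots k_r!}\,x_1^{k_1}\cdots x_r^{k_r}.\]
The multinomial coefficient with $k_i=p^i$ is prime to $p$, so $t\in L_q$. Up to sign, $c$ is the coefficient of $x_1\cdots x_{r-1}x_r^q$, which is $t\,k!/q!$. It is divisible by $k$, and the claim follows. Taking $r=2$ and $c\notin pL_q$, we get (a) from Theorem \ref{conv}.

On the other hand, let $q$ be any positive integer with $p\nmid q+1$, and let $c\in L_q$. The class $c\cdot q!\,ch_{q+1}$ on $BSU$ is primitive and $p$-integral, and it restricts to $\pm cx^q$. By Lemma \ref{top} it comes from a class on $B^4BU$, and the latter extends up the Postnikov tower of $MU$. So some operation with $u\equiv1+cx^q$ modulo $x^{q+1}$ has an $E_4$-lift. Taking $q=p+p^2+p^3-2$ and $c\notin pL_q$, we obtain (b) from Theorem \ref{main} and the case $r=3$ of the claim.

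For (c) take $q=6$ and $c=[\C P^6]$. The resulting operation has an $E_2$-lift over $\Z$ by Theorem \ref{main}. Suppose it has an $E_3$-lift over $\R$. Passing to real points \cite{Ban}, we get an $E_3$-map $\Sigma^\infty_+BO\to MO$. In mod $2$ homology this map kills the standard generators $b_1,\ldots,b_5$ and sends $b_6$ to the Hurewicz image of $[\R P^6]$, which is nonzero. It also commutes with the Dyer--Lashof operation $Q^4$ on classes of degree $2$. This is impossible, since $Q^4b_2\equiv b_6$ modulo decomposables \cite{Koc}.
\end{proof}

Two cases are not covered by Theorem \ref{main}, and both are much simpler. The first is the motivic form of the existence statement of \cite{Laz}.

\begin{prop}\label{easy}
Let $f$ be an operation in $MU$. Then $f_\Z$ has an $E_1$-lift, and $f_{\F_p}$ has an $E_\infty$-lift.
\end{prop}
\begin{proof}
Let $T_i$ be the free $E_1$ $MGL$-algebra on $\Sigma^{2i,i}MGL$. Since $MGL\wedge A$ is an $E_\infty$-algebra, the classes $b_i$ give an $E_1$-algebra map to it from the infinite smash product of the $T_i$ over $MGL$. By Theorem \ref{thom} this map is an equivalence. The smash product of the maps $T_i\to MGL$ sending $b_i$ to $u_i$ is the required $E_1$-lift.

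Over $\F_p$ the spectrum $f_{q+1}MGL$ is $(q+1)$-connective in the homotopy $t$-structure, so each $\pi_{a,w}MGL$ equals $\pi_{a,w}P^q$ for large $q$. By Theorem \ref{arith}(b) this group vanishes unless $a=2w$. By Theorem \ref{thom} the spaces $\Map(MGL^{\wedge m},MGL)$, $m\ge0$, are then discrete. Thus the endomorphism operad of $MGL_{\F_p}$ is discrete, and its $E_\infty$-self-maps are the same as its operations.
\end{proof}

We turn to the motivic Brown--Peterson spectrum. As in \cite{Laz,CM}, its multiplication is obtained from a telescope.

\begin{theorem}\label{BP}
Let $n=2$ if $p=2$ and $n=3$ if $p$ is odd. Over any scheme $S$ the ring spectrum $BPGL_S$ has the structure of an $E_n$-ring spectrum, and there are $E_n$-ring maps
\[BPGL_S\to MGL_S\to BPGL_S\]
whose composite is homotopic to the identity as an $E_n$-ring map. If $S$ is an $\F_p$-scheme, the same holds with $n=\infty$.
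\end{theorem}
\begin{proof}
By base change it is enough to work over $\Z$, and over $\F_p$ for the last assertion. We omit the base from the notation for spectra.

Let $e$ be the idempotent of Theorem \ref{BMthm}. Write $e=sr$ and $\epsilon=s_0r_0$, where $r,r_0$ are the projections onto the images and $s,s_0$ are the inclusions. All four are maps of ring spectra. The map $g=rs_0$ is a unital self-map of $BP$. Since $H^*(BP;\F_p)$ is a cyclic module over the Steenrod algebra, $g$ is an equivalence. The operations $\alpha=sgr_0$ and $\beta=s_0g^{-1}r$ satisfy $\alpha\beta=e$ and $\beta\alpha=\epsilon$. The same relations hold for the corresponding operations in $MGL$. Hence the image of the motivic idempotent $e_S$ is isomorphic to $BPGL$ as a ring spectrum up to homotopy.

By Theorem \ref{main}, or by Proposition \ref{easy} in the case of $\F_p$, the operation $e_S$ has an $E_n$-lift $\tilde e$. Form the $E_n$-ring spectra
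\[T'=\lim\bigl(\cdots\xrightarrow{\tilde e}MGL\xrightarrow{\tilde e}MGL\bigr),\qquad
T=\operatorname{colim}\bigl(MGL\xrightarrow{\tilde e}MGL\xrightarrow{\tilde e}\cdots\bigr).\]
This limit and this colimit are computed in motivic spectra. There $MGL\simeq BPGL\oplus C$, and $\tilde e$ is homotopic to $\mathrm{id}\oplus0$. So the $E_n$-maps $T'\to MGL\to T$ are the inclusion of the summand $BPGL$ and the projection onto it, up to equivalence. In particular their composite is an equivalence of $E_n$-ring spectra, which makes $T$ an $E_n$-retract of $MGL$. Finally, the split surjection $MGL\to T$ is a ring map, so the multiplication on $T$ agrees up to homotopy with the usual one on $BPGL$.
\end{proof}

\begin{rem}
By \cite[Section 5.1.4]{Lur}, the $\infty$-category of $BPGL_S$-modules is therefore monoidal at every prime and braided monoidal at odd primes.
\end{rem}

\begin{rem}
We do not claim that the splitting in Theorem \ref{BP} is given by Quillen's idempotent itself. Theorem \ref{main} shows that $\epsilon_\Z$ has an $E_2$-lift precisely when $\epsilon$ has an $E_4$-lift, which is the topological question raised in \cite{BM}. Corollary \ref{sharp} concerns operations only. It does not exclude an $E_4$-structure on $BPGL$ over $\Z$, and we leave the existence of such a structure open.
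\end{rem}

\end{document}
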